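\documentclass[a4paper,12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\title{Packing edge-colourings of cubic graphs and interacting odd circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
A \emph{$(1,1,1,3)$-packing edge-colouring} of a graph is a partition of its edges into four matchings such that no two edges of the fourth matching are joined by a path of length at most two. We prove that every connected cubic graph other than the Petersen graph and the Tietze graph has such a colouring. This answers a question of Gastineau and Togni. Moreover, the result holds for all connected graphs of maximum degree at most three, even if parallel edges are allowed.
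\end{abstract}

\section{Introduction}

Graphs in this paper are finite and may have parallel edges, but no loops. A graph is \emph{subcubic} if its maximum degree is at most three. A \emph{circuit} is a connected $2$-regular graph. The \emph{distance} between two edges is the least length of a path from an end of one to an end of the other, which is one less than their distance in the line graph. An \emph{$(s_1,\dots,s_k)$-packing edge-colouring} is a partition of the edge set into classes $E_1,\dots,E_k$ such that any two edges of $E_i$ are at distance at least $s_i$. Thus $s_i=1$ asks for a matching and $s_i=2$ for an induced matching.

Every subcubic graph is $4$-edge-colourable, and one may ask how sparse the fourth colour can be. Gastineau and Togni \cite{GT} observed that the Petersen graph and the Tietze graph (the Petersen graph with one vertex replaced by a triangle) have no $(1,1,1,3)$-packing edge-colouring. They asked whether there are any other exceptions.

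\begin{conjecture}[Gastineau and Togni]\label{conj}
Every connected cubic graph other than the Petersen graph and the Tietze graph has a $(1,1,1,3)$-packing edge-colouring.
\end{conjecture}

The best general result known to us is due to Payan \cite{payan} and to Fouquet and Vanherpe \cite{FV}, who proved that subcubic graphs have $(1,1,1,2)$-packing edge-colourings. With a fifth colour, Gastineau and Togni \cite{GT} obtained a $(1,1,1,3,3)$-packing edge-colouring of every cubic graph that has a $2$-factor. Conjecture~\ref{conj} was verified for claw-free cubic graphs by Hou, Wang, and Yang \cite{HWY}. See \cite{HLL} for related problems.

In this paper we prove the conjecture.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} is true.
\end{theorem}

\noindent The number $3$ cannot be replaced by $4$, even if finitely many further exceptions are allowed (see the end of Section~6).

The induction needs a stronger statement. Two edges are \emph{far} if their distance is at least three. A set $X\subseteq E(G)$ is \emph{good} if $G-X$ is $3$-edge-colourable, the edges of $X$ are pairwise far, and all their ends have degree three in $G$.

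\begin{theorem}\label{thm:main2}
Every connected subcubic graph other than the Petersen graph and the Tietze graph has a good set of edges.
\end{theorem}

Our method shares its use of Kempe switches with the work of Luko\v tka \cite{lukotka} on short cycle covers. To extend a flow over a circuit, he modifies the values on its boundary by two kinds of Kempe switches: a short one, whose ends are known, and a long one, whose second end is not under control. Circuits that cannot be treated one at a time are treated in pairs. We use similar switches and pairs for the odd circuits associated with the uncoloured edges of a largest partial $3$-edge-colouring. These circuits and their basic properties (Lemma~\ref{circuits}) are known from the work of Steffen \cite{steffen} and of Fouquet and Vanherpe \cite{FV}. Apart from Hall's theorem, the only result that we use without proof is that there is no snark on $14$ vertices.

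\medskip

The paper is organised as follows. In Section~2 we exclude three subgraphs from a smallest counterexample. In Section~3 we introduce the odd circuits and prove the switching lemmas. In Section~4 we show that each circuit either offers enough candidates for the fourth colour or interacts with only one other circuit. In Section~5 we treat two circuits that interact only with each other. Finally, in Section~6 we select the edges and complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:main2}.

\section{Reductions}

We use the colours $1,2,3$, and all colourings are proper. Let $Q$ be the graph formed by a circuit $h_1h_2\dots h_6$ and three vertices $t_1,t_2,t_3$, where $t_i$ is adjacent to $h_i$ and $h_{i+3}$. The Petersen graph $P$ arises from $Q$ by adding a vertex $v$ adjacent to $t_1,t_2,t_3$. The Tietze graph $T$ arises by adding a triangle $v_1v_2v_3$ and the edges $t_iv_i$. Let $P^-=P-vt_2$ and $T^-=T-v_1v_2$.

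The table gives two colourings of $Q-h_6h_1$.
\begin{center}
\begin{tabular}{c|c|c|c}
 & $h_1h_2,\dots,h_5h_6$ & edges from $h_1,\dots,h_6$ to the $t_i$ & missing at $t_1,t_2,t_3$\\
\hline
A & $1,2,1,2,3$ & $2,3,3,3,1,1$ & $1,2,2$\\
B & $1,2,1,3,1$ & $3,3,3,2,2,2$ & $1,1,1$
\end{tabular}
\end{center}
Colouring A extends to $P^--h_6h_1$ and colouring B extends to $T^--h_6h_1$. In both extensions the two vertices of degree two of $P^-$ or $T^-$ miss different colours. These vertices are at distance at least two from both $h_6$ and $h_1$.

From now on, until the end of the proof, $G$ is a counterexample to Theorem~\ref{thm:main2} with the fewest vertices.

\begin{lemma}\label{reduce}
Every triangle of $G$ contains an edge that is parallel to another edge. Moreover, $G$ has no subgraph isomorphic to $P^-$ or $T^-$.
\end{lemma}
\begin{proof}
Suppose that a triangle has no such edge, and contract it to obtain a subcubic graph $G'$. A colouring of $G'-X$ extends to $G-X$. Indeed, give the three vertices of the triangle distinct labels from $\{1,2,3\}$ that agree with their coloured outgoing edges, and colour each edge of the triangle with the label of the opposite vertex. Distances in $G$ are at least as large as in $G'$. Hence a good set of $G'$ is good in $G$, and so $G'$ is $P$ or $T$.

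If $G'=P$, then $G=T$, which is excluded. If $G'=T$, then by symmetry the contracted vertex is $h_1$, $t_1$, or $v_1$. Let $X=\{h_6h_1,v_1v_2\}$. The graph $T-X$ is $3$-edge-colourable, and $h_1t_1v_1$ is the only path of length at most two between the two edges of $X$. Replacing a vertex of this path by a triangle makes the two edges far. Thus $X$ is good in $G$, a contradiction.

Now let $H\in\{P^-,T^-\}$ be a subgraph of $G$. It is induced, as $G$ is neither $P$ nor $T$. Contract $H$ to a vertex $z$ of degree at most two. The resulting graph is not cubic, so it has a good set $X$, and no edge of $X$ is incident with $z$. The edges at $z$ receive distinct colours. After a permutation of colours, the above colouring of $H-h_6h_1$ therefore fits the colouring outside $H$. Both $h_6$ and $h_1$ are at distance at least three from all vertices outside $H$. Thus $X\cup\{h_6h_1\}$ is good in $G$, a contradiction.
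\end{proof}

\section{Chain switches and extensions}

A partial $3$-edge-colouring of $G$ is \emph{optimal} if it leaves as few edges uncoloured as possible. To \emph{switch} a maximal two-coloured path is to exchange the two colours on it. We include a proof of the following known lemma.

\begin{lemma}\label{circuits}
In an optimal colouring there are pairwise vertex-disjoint odd circuits, one through each uncoloured edge, with the following property. For each of these circuits $C$ there is a colour $\gamma$ such that all edges outside $E(C)$ that meet $V(C)$ have colour $\gamma$.
\end{lemma}
\begin{proof}
Let $e=uv$ be uncoloured. No colour is missing at both $u$ and $v$. Let $\alpha$ be missing at $u$ and $\beta$ at $v$. The maximal $\alpha\beta$-path from $u$ ends at $v$, for otherwise we switch it and colour $e$. Together with $e$ it forms an odd circuit $C_e$. We can give $e$ the colour of an adjacent edge of $C_e$ and uncolour that edge. By repeating this step we move the uncoloured edge along $C_e$, and the colouring remains optimal.

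No two uncoloured edges $uv$ and $uv'$ share a vertex. If they did, $u$ would miss two colours, one of them $\alpha$, and both $v$ and $v'$ would miss the remaining colour $\beta$. The $\alpha\beta$-path from $u$ would end at both $v$ and $v'$, so $v=v'$. Then $u$ and $v$ would each miss two colours, and hence a common one.

By moving $e$ we see that, in any optimal colouring, no other uncoloured edge meets $C_e$. Hence the edges outside $C_e$ that meet it have the third colour. If $C_e$ meets $C_f$ for another uncoloured edge $f$, move $e$ until it first meets $C_f$. This does not change the colours on $C_f$, and contradicts the previous conclusion applied to $f$.
\end{proof}

We fix an optimal colouring and such a family of circuits. We call its members \emph{conflict circuits}, and we call $\gamma$ the \emph{type} of $C$. To each vertex of degree two on a conflict circuit we attach an auxiliary pendant edge, coloured with the type of the circuit. Its new end is an \emph{auxiliary leaf}. Let $K$ be the graph obtained by then deleting the edges of all conflict circuits. All edges of $K$ are coloured, and each vertex of a conflict circuit has degree one in $K$.

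Suppose that $K$ is recoloured. A vertex of a conflict circuit $C$ of type $\gamma$ is \emph{changed to $\alpha$} if its edge in $K$ now has colour $\alpha\ne\gamma$. We say that $C$ \emph{can be completed without $Y$} if the colouring of $K$ extends to $E(C)-Y$. If $Y=\emptyset$, we say that $C$ \emph{can be completed}. For a given orientation of $C$, the successor of $p$ is $p^+$. Two vertices of $C$ split it into an \emph{even arc} and an \emph{odd arc}, according to the number of edges.

\begin{lemma}\label{extend}
Let $C$ be a conflict circuit of type $\gamma$, let $\{\alpha,\beta,\gamma\}=\{1,2,3\}$, and let $K$ be recoloured.
\begin{enumerate}
\item If no vertex of $C$ is changed, then $C$ can be completed without any prescribed edge. If only $p$ is changed, then $C$ can be completed without $pp^+$.
\item Suppose that only $p$ and $q$ are changed, to $\alpha$ and $\beta$ respectively. If they are adjacent on $C$, then $C$ can be completed. Otherwise it can be completed without $\{pp^+,qq^+\}$.
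\item Let $s,s',n,n'$ be distinct vertices of $C$, where $n$ is the neighbour of $s$ on the even arc between $s$ and $s'$, and $n'$ is a neighbour of $s'$ on $C$. If $s,s',n$ are changed to $\alpha$, the vertex $n'$ is changed to $\beta$, and no other vertex is changed, then $C$ can be completed.
\end{enumerate}
\end{lemma}
\begin{proof}
In part 1 and in the non-adjacent case of part 2, each remaining path has at most one changed vertex, which is an end. We colour it alternately with $\alpha$ and $\beta$, starting from that end. In the adjacent case of part 2, colour $pq$ with $\gamma$. The remaining path has even length, so it can start with $\beta$ at $p$ and end with $\alpha$ at $q$.

In part 3, colour $sn$ and $s'n'$ with $\gamma$. Two paths remain. Whichever arc contains $n'$, the path ending at $n'$ has even length and the other path has odd length. So we can colour them alternately, with $\alpha$ at $n'$ and with $\beta$ at $s$, $s'$, and $n$.
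\end{proof}

Let $u$ lie on a conflict circuit $C$ of type $\gamma$, and let $\alpha\neq\gamma$. The \emph{$\alpha$-chain of $u$} is the maximal $\gamma\alpha$-path in $K$ that starts at $u$, in the fixed colouring. The chain \emph{returns} if its second end is on $C$. Since $C$ is odd, for each $\alpha\ne\gamma$ some $\alpha$-chain of a vertex of $C$ does not return.

The $\alpha$-chain of $u$ is an \emph{$\alpha$-connector} in the following two cases.
\begin{itemize}
\item It is a single edge that ends on another conflict circuit or at an auxiliary leaf. We call the edge a \emph{link}, we say that $u$ is \emph{linked}, and we call that circuit or leaf the \emph{target} of $u$. A link is a connector for both colours other than $\gamma$. If its target is a circuit, then that circuit has type $\gamma$.
\item It has two edges and ends on another conflict circuit, which then has type $\alpha$. We say that $u$ is \emph{forked}, and we denote the middle vertex by $w(u)$. This vertex lies on no conflict circuit.
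\end{itemize}
A vertex of a conflict circuit is \emph{inactive} if it is neither linked nor forked.

The next lemma combines a connector with a chain whose second end is unknown.

\begin{lemma}\label{switch}
Let $C$ be a conflict circuit of type $\gamma$, and let $\{\alpha,\beta,\gamma\}=\{1,2,3\}$.
\begin{enumerate}
\item Let $u$ and $v$ be adjacent on $C$. Suppose that $u$ has an $\alpha$-connector and that the $\beta$-chain of $v$ does not return. Then $u$ is linked, and the two paths end at non-adjacent vertices of one conflict circuit.
\item Let $s,s',n,n'$ be placed as in Lemma~\ref{extend}(3). Suppose that the $\alpha$-chain of $s$ ends at $s'$, that $n$ has an $\alpha$-connector, and that $n'$ has a $\beta$-connector. Then $n$ and $n'$ are linked to non-adjacent vertices of one conflict circuit.
\end{enumerate}
Here adjacency refers to the edges of the circuit.
\end{lemma}
\begin{proof}
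A link is a component of $K$. If a chain of a vertex of $C$ contains $w(x)$, for a forked vertex $x$ of $C$, then it contains the edge $w(x)x$ of colour $\gamma$, and so $x$ is one of its ends. It follows that the two paths in part 1 are vertex-disjoint, and so are the three paths in part 2. Switch all of them. By Lemma~\ref{extend}, $C$ can be completed.

Outside $C$, only the ends of the two non-returning paths can be changed. Unless both lie on one conflict circuit $D$, each conflict circuit other than $C$ can be completed without one edge, contrary to optimality. The type of $D$ belongs to $\{\gamma,\alpha\}\cap\{\gamma,\beta\}$, so it is $\gamma$. Hence the connectors are links, and the two ends are changed to different colours. If these ends were adjacent, then $D$ could be completed, again contrary to optimality.
\end{proof}

In particular, if a forked vertex has an $\alpha$-connector, then the $\beta$-chains of both its neighbours on the circuit return. Thus a forked vertex and a linked vertex are never adjacent on a conflict circuit.

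\section{Blocked circuits}

A conflict circuit is \emph{blocked} if none of its edges has both ends inactive. Throughout this section, neighbours are taken along the circuit in question. For a forked vertex $u$, let $m(u)\in\{2,3\}$ be the number of vertices on conflict circuits that are adjacent to $w(u)$ in $G$. These vertices lie on circuits of different types. If $m(u)=3$, then $u$ has connectors of both colours.

\begin{lemma}\label{forked}
Let $C$ be a blocked circuit that contains a forked vertex. Then $C$ has a set $U_C$ of forked vertices, each with an inactive neighbour, such that
$$
\sum_{u\in U_C}\frac1{m(u)}\ge 1.
$$
\end{lemma}
\begin{proof}
Let $C$ have type $\gamma$, and let $\alpha,\beta$ be the other two colours.

Assume first that two forked vertices are adjacent, and that one of them has an $\alpha$-connector. Consider the maximal set of consecutive forked vertices that contains them. By repeated use of Lemma~\ref{switch}(1), each vertex $u$ of this set has an $\alpha$-connector and a returning $\beta$-chain. Hence $m(u)=2$. Some $\beta$-chain does not return, so the set is not all of $V(C)$ and it forms a path. Each of the two ends of this path has an inactive neighbour, and we take these ends as $U_C$.

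We may now assume that both neighbours of every forked vertex are inactive. In particular $|C|\ge5$. The set of all forked vertices serves as $U_C$, except in the following two cases. We show that neither occurs.

\medskip

\noindent\emph{Case 1: there are exactly two forked vertices $u$ and $u'$, and $m(u)=3$.} Name the colours so that $u'$ has an $\alpha$-connector. Then every vertex of $C$ that is not inactive has an $\alpha$-connector. Choose a neighbour $s$ of $u$ whose other neighbour $x$ is not $u'$. Then $x$ is linked.

Since $u$ has a $\beta$-connector, the $\alpha$-chain of $s$ returns. Its end $s'$ is inactive. Let $n$ be the neighbour of $s'$ on the even arc between $s$ and $s'$. It has an $\alpha$-connector, because $C$ is blocked. If $n\ne u$, apply Lemma~\ref{switch}(2) to the $\alpha$-connector of $n$ and the $\beta$-connector of $u$. If $n=u$, apply it to the $\alpha$-connector of $u$ and the link of $x$. In both cases we conclude that $u$ is linked, a contradiction.

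\medskip

\noindent\emph{Case 2: there is exactly one forked vertex $u$.} Say that $u$ has an $\alpha$-connector. The $\beta$-chains of both neighbours of $u$ return. Choose a neighbour $s$ whose $\beta$-chain does not end at $u$. Its end $s'$ is inactive. Let $n$ be the neighbour of $s'$ on the even arc between $s$ and $s'$. If $n\neq u$, then $n$ is linked, and Lemma~\ref{switch}(2), with $\alpha$ and $\beta$ exchanged, implies that $u$ is linked. Thus $n=u$, and $s,s'$ are the two neighbours of $u$.

Switch the $\beta$-chain of $s$ and the connector of $u$, which are disjoint. The vertices $s,u,s'$ are now changed to $\beta,\alpha,\beta$. Complete each conflict circuit of type other than $\gamma$ without one edge, using Lemma~\ref{extend}(1). Leave the circuits of type $\gamma$ uncoloured for the moment.

In this partial colouring, the maximal $\alpha\beta$-path from $u$ ends in at most one of $s,s'$. By symmetry, assume that it does not end at $s$. Switch the maximal $\alpha\beta$-path from $s$. Now $s$ and $u$ are both changed to $\alpha$, and $s'$ is changed to $\alpha$ or $\beta$. No other vertex on a circuit of type $\gamma$ is changed.

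The other neighbour $x$ of $s$ is linked. Colour $xs$ and $us'$ with $\gamma$, and colour $su$ with $\beta$. Colour the rest of $C$ alternately with $\alpha$ and $\beta$, starting at $s'$ with the colour that is available there. Recolour the link of $x$ with the colour in $\{\alpha,\beta\}$ that is missing at $x$. Now $C$ is fully coloured, and every other circuit of type $\gamma$ has at most one changed vertex. Completing each of them without one edge contradicts optimality.
\end{proof}

A blocked circuit with no forked vertex is called \emph{dense}. Each edge of a dense circuit has a linked end. A dense circuit has length at least five: by Lemma~\ref{reduce}, a conflict triangle has an edge with a parallel edge, and the ends of that edge are inactive.

\begin{lemma}\label{dense}
All linked vertices of a dense circuit $C$ have the same target, which is a conflict circuit $C'$. Every chain of a vertex of $C$ ends on $C$ or on $C'$.
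\end{lemma}
\begin{proof}
By Lemma~\ref{switch}(1), adjacent linked vertices have the same target. By the same lemma, a non-returning chain of an inactive vertex ends on the target of each of its two neighbours.

Suppose that two linked vertices have different targets. Then some inactive vertex $s$ has neighbours with different targets, so its chains return. Let one of them end at $s'$, which is inactive. Let $n$ be the neighbour of $s'$ on the even arc between $s$ and $s'$. Some neighbour of $s$ has a target different from that of $n$. This contradicts Lemma~\ref{switch}(2).

There are at least two linked vertices, so their common target is not an auxiliary leaf. The last statement follows from the first paragraph.
\end{proof}

We call $C'$ the \emph{partner} of $C$. Note that all vertices of a dense circuit have degree three in $G$.

\section{Dense pairs}

We first describe how two conflict circuits can come close to each other.

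\begin{lemma}\label{close}
Let $x$ and $y$ lie on different conflict circuits and be at distance at most two in $G$. Then one of the following holds.
\begin{enumerate}
\item One of $x,y$ is linked to the other, or to a neighbour of the other on its circuit.
\item Both $x$ and $y$ are forked, and $w(x)=w(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An edge between different conflict circuits is a link. Consider a path $xwy$. If $w$ lies on a conflict circuit, then one of the two edges is a link, and the other belongs to that circuit because $w$ has degree one in $K$. If $w$ lies on no conflict circuit, then the second alternative holds.
\end{proof}

In particular, a dense circuit is at distance at least three from every conflict circuit other than itself and its partner. If the partner of a dense circuit $C$ is also dense, then its partner is $C$. We call two such circuits a \emph{dense pair}.

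Dense pairs lead to one small case that we settle by a known result. A \emph{snark} is a cyclically $4$-edge-connected cubic graph of girth at least five that is not $3$-edge-colourable. There is no snark on $14$ vertices (see e.g.\ \cite{BGHM}).

\begin{lemma}\label{seven}
Two disjoint $7$-circuits joined by a perfect matching form a $3$-edge-colourable graph.
\end{lemma}
\begin{proof}
The graph has no triangle. If it has a $4$-circuit, then it is hamiltonian and hence $3$-edge-colourable. An edge-cut with at most three edges splits exactly one of the two $7$-circuits, so one of its sides is acyclic. Thus a counterexample would be a snark on $14$ vertices.
\end{proof}

\begin{lemma}\label{pair}
Let $C,C'$ be a dense pair. There are two far edges in $E(C)\cup E(C')$ such that, after a suitable recolouring of the links between $C$ and $C'$, both circuits can be completed without these edges.
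\end{lemma}
\begin{proof}
Suppose not. For a linked vertex $u$ of either circuit, let $\pi(u)$ be the other end of its link. Neighbours and adjacency refer to the two circuits. The following properties hold, and they also hold with $C$ and $C'$ exchanged.

\medskip

\noindent\emph{Property 1}: If $u,v\in V(C)$ are linked and adjacent, then $\pi(u)$ and $\pi(v)$ are non-adjacent.

\medskip

\noindent\emph{Property 2}: Let a chain join two vertices $s,s'$ of $C$. Let $n$ be the neighbour of one of them on the even arc between them, and let $n'\ne n$ be a neighbour of the other. Then $\pi(n)$ and $\pi(n')$ are non-adjacent.

\medskip

\noindent\emph{Property 3}: For an edge $e$ of $C$, let $\Phi(e)$ consist of the images under $\pi$ of the linked ends of $e$, the neighbours of these images, and the images of the linked vertices adjacent to an end of $e$. Then $\Phi(e)$ meets every edge of $C'$.

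\medskip

\noindent\emph{Property 4}: Let $p,q\in V(C)$ be linked to adjacent vertices, and let both arcs between $p$ and $q$ have length at least four. Then $p^+$ or $q^+$ is an end of a chord of $C$.

\medskip

Properties 1 and 2 follow from Lemma~\ref{switch}. An edge of $C'$ that avoids $\Phi(e)$ is far from $e$ by Lemma~\ref{close}, so Lemma~\ref{extend}(1) gives Property~3.

For Property~4, change $p$ and $q$ to different colours by recolouring their links. By Lemma~\ref{extend}(2), $C'$ can be completed, and $C$ can be completed without $\{pp^+,qq^+\}$. So a path of length at most two joins these two edges. It does not lie in $C$. It has no vertex outside $C$ either, since the two edges at such a vertex would have the same colour in the fixed colouring. Hence it uses a chord, and this chord is incident with $p^+$ or $q^+$.

\medskip

\noindent\emph{Case 1: all vertices of $C$ and $C'$ are linked.} The circuits have the same length $k$, they have no chords, and together with the links they form $G$. If $k=5$, then $G=P$ by Property~1. If $k=7$, then $G$ is $3$-edge-colourable by Lemma~\ref{seven}. So $k\ge9$.

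Identify $V(C')$ with $\Z_k$ in cyclic order, and call the differences $\pi(u^+)-\pi(u)$ the \emph{steps}. By Properties 1 and 4, each step is $\pm2$ or $\pm3$.

Consider a step of absolute value $2$. After a rotation and a reflection of $C'$, it belongs to an edge $e$ whose ends have images $0$ and $2$. The set $\Phi(e)$ consists of $-1,\dots,3$, one of $-3,-2,3$, and one of $-1,4,5$. If $k\ge11$, then $\Phi(e)$ misses the edge between $6$ and $7$, contrary to Property~3. If $k=9$, then both of the last two vertices must lie on the path $4,5,6,7$. This means that both neighbouring steps have the same sign as the step of $e$.

The steps $3$ and $-3$ cannot be consecutive, as $\pi$ is injective. So all steps have the same sign, say positive. If $k\geq 11$, they all equal $3$. If $k=9$, they are all equal because their sum is divisible by $9$. Let $d\in\{2,3\}$ be the common value. By Properties 1 and 4, adjacent vertices of $C'$ are linked to vertices at distance $j\in\{2,3\}$ along $C$. Thus $dj\equiv\pm1\pmod k$ with $dj\in\{4,6,9\}$. This is impossible for odd $k\ge9$.

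\medskip

In the remaining cases we may assume that $C$ has an inactive vertex. A \emph{run} is a maximal path of linked vertices of $C$. The number of runs equals the number of inactive vertices. Let $n,s,u,x$ be consecutive on $C$, in either direction, with $s$ inactive. Then $n$ and $u$ are linked. The set $\Phi(su)$ consists of $\pi(u)$, its two neighbours, $\pi(n)$, and, if $x$ is linked, $\pi(x)$. It meets at most eight edges, so $|C'|\in\{5,7\}$. In the same way, if $C'$ has an inactive vertex, then $|C|\in\{5,7\}$.

\medskip

\noindent\emph{Case 2: $|C'|=7$.} Identify $V(C')$ with $\Z_7$. List the linked vertices of $C$ in cyclic order, and now call the differences of consecutive images the \emph{steps}. In the above notation, put $\pi(u)=0$. The path $2,3,4,5$ must be covered by $\pi(n)$ and $\pi(x)$. So $x$ is linked and $\{\pi(n),\pi(x)\}$ is $\{3,4\}$, $\{2,4\}$, or $\{3,5\}$. Therefore:
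\begin{itemize}
\item[$(*)$] Every run has at least two vertices. The two steps at an end of a run have the same sign and absolute values in $\{2,3\}$, not both $2$.
\end{itemize}

Let $|C|=5$. There is a single run $a,b,c,d$. By $(*)$, the steps from $c$ to $d$, from $d$ to $a$, and from $a$ to $b$ may be assumed positive, and their sum is $7$, $8$, or $9$. By Property~1 for $b$ and $c$, the sum is $9$. Up to rotation, the images are then $0,3,6,2$. The adjacent vertices $4$ and $5$ are inactive, contrary to the density of $C'$.

Let $|C|\ge7$. If $C'$ has an inactive vertex, then $|C|=7$ and $C$ has at most two inactive vertices by $(*)$. Otherwise there are seven links, and the number of inactive vertices of $C$ is even and at most three. Then there are two of them and $|C|=9$.

Suppose that a chain joins two inactive vertices $s,s'$ of $C$. The shorter run has two or three vertices.
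\begin{itemize}
\item Let $g,s,a,b,s',c$ be consecutive. By $(*)$, the three steps from $g$ to $c$ may be assumed positive, and any two consecutive ones sum to $5$ or $6$. Property~2 for the pairs $(g,b)$ and $(c,a)$ excludes $6$. Hence the three steps sum to $7$ or $8$. This contradicts Property~2 for $(g,c)$ or the injectivity of $\pi$.
\item Let $g,s,a,b,c,s'$ be consecutive. By $(*)$, the steps from $g$ to $a$ and from $a$ to $b$ may be assumed to lie in $\{2,3\}$, and the step from $b$ to $c$ is $\pm2$ or $\pm3$. By Property~2 for $(a,c)$, we have $\pi(c)-\pi(a)\in\{4,5\}$. Hence $\pi(c)-\pi(g)\in\{-1,0,1\}$. This contradicts Property~2 for $(c,g)$ or the injectivity of $\pi$.
\end{itemize}

Let $\gamma$ be the common type of $C$ and $C'$, and fix $\alpha\ne\gamma$. By Lemma~\ref{dense} and the previous paragraph, the $\alpha$-chains of all inactive vertices of $C$ end on $C'$. Thus $|C|=7$, and these one or two chains match the inactive vertices of $C$ with those of $C'$. Replace each of the chains by an edge. Together with the two circuits and their links, we obtain a graph that is $3$-edge-colourable by Lemma~\ref{seven}. Permute the colours so that the new edges have colours in $\{\gamma,\alpha\}$. In $G$, switch the chains that correspond to new edges of colour $\alpha$, and copy the colours of the links and of both circuits. No other conflict circuit is affected, so this contradicts optimality.

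\medskip

\noindent\emph{Case 3: $|C'|=5$.} If $u$ forms a run by itself, then Property~3 for the two edges at $u$ gives the following:
\begin{itemize}
\item[$(**)$] The vertex $\pi(u)$ is non-adjacent to the images of the previous and the next linked vertex of $C$.
\end{itemize}

Suppose that $C'$ has an inactive vertex. The case $|C|=7$ is Case~2 with the circuits exchanged, so let $|C|=5$. If there are three links, then their ends on $C'$ are pairwise non-adjacent by Property~1 and $(**)$. This is impossible in a $5$-circuit. If there are four links, then by Property~1 the circuits and links form $P^-$, contrary to Lemma~\ref{reduce}.

Thus there are five links, $|C|\in\{7,9\}$, and the chains of the inactive vertices of $C$ return.

Let $C=s\,a\,b\,s'c\,d\,e$, with $s$ and $s'$ inactive. By Properties 1 and 2, $\pi(c)$ is non-adjacent to each of $\pi(d)$, $\pi(e)$, and $\pi(a)$. This is impossible in a $5$-circuit. If instead $|C|=7$ and the runs have one and four vertices, then cyclically consecutive linked vertices have non-adjacent images, by Property~1 and $(**)$. The circuits and links then form $T^-$, contrary to Lemma~\ref{reduce}.

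Finally, let $C=a\,b\,s_1u_1s_2u_2s_3u_3s_4$, with $s_1,\dots,s_4$ inactive. Again, cyclically consecutive linked vertices have non-adjacent images. Therefore $\pi(u_1)$ and $\pi(u_3)$ are adjacent. By Property~4, $s_2$ or $s_4$ is an end of a chord. By Lemma~\ref{reduce}, no chord is of the form $s_is_{i+1}$, so this chord is $s_2s_4$ or $s_1s_4$. A chord is a chain. In both cases Property~2 applies to $u_3$ and $u_1$, and gives a contradiction.
\end{proof}

\section{The colouring}

We now select the edges that remain uncoloured.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We construct a good set $X$ of the smallest counterexample $G$ in four steps.
\begin{enumerate}
\item From each conflict circuit that is not blocked, select an edge with both ends inactive.

\item Consider the blocked circuits that contain a forked vertex, with the sets $U_C$ from Lemma~\ref{forked}. For any family $\mathcal S$ of them,
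$$
|\mathcal S|\le\sum_{C\in\mathcal S}\sum_{u\in U_C}\frac1{m(u)}
\le\Bigl|\bigcup_{C\in\mathcal S}\{w(u):u\in U_C\}\Bigr|,
$$
because a vertex $w(u)$ arises from at most $m(u)$ forked vertices. By Hall's theorem, we can choose $u_C\in U_C$ for all these circuits so that the vertices $w(u_C)$ are distinct. Select an edge of $C$ that joins $u_C$ to an inactive vertex.

No edge selected so far has a linked end. So all ends have degree three in $G$, and the selected edges are pairwise far by Lemma~\ref{close}.

\item Let $C$ be a dense circuit whose partner $C'$ is not dense. An edge $e'$ of $C'$ has already been selected. At most two vertices of $C$ are linked to neighbours of the ends of $e'$ on $C'$. As $|C|\geq5$, we can select an edge of $C$ that avoids them. It is far from $e'$ by Lemma~\ref{close}.

\item For each dense pair, recolour its links and select two far edges as in Lemma~\ref{pair}. This changes no vertex of any other conflict circuit.
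\end{enumerate}
Let $X$ be the set of all selected edges. A dense circuit is at distance at least three from all other conflict circuits except its partner, so the edges of $X$ are pairwise far. All their ends have degree three in $G$. By Lemmas~\ref{extend}(1) and~\ref{pair}, the colouring of $K$ extends to all edges of the conflict circuits outside $X$. After deleting the auxiliary leaves we have a $3$-edge-colouring of $G-X$. Thus $X$ is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a good set $X$ given by Theorem~\ref{thm:main2}. The three colour classes of $G-X$, together with $X$, form a $(1,1,1,3)$-packing edge-colouring.
\end{proof}

We close by showing that the distance cannot be increased. Take any connected cubic graph $H$ on $n$ vertices, and replace each vertex by a copy of $Q$, attached through $t_1,t_2,t_3$. The graph $Q$ is the Petersen graph minus a vertex, and it is not $3$-edge-colourable. So in any $4$-edge-colouring each copy contains an edge of the fourth colour. Fix one such edge in each copy.

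For every edge of $Q$, the distances to $t_1,t_2,t_3$ within $Q$ sum to $4$. The total over all copies is $4n$, while $H$ has $3n/2$ edges. Hence, for some edge of $H$, the two distances at its ends sum to at most $2$. The corresponding two edges of the fourth colour are at distance at most $3$. Thus infinitely many connected cubic graphs have no $(1,1,1,4)$-packing edge-colouring.

\end{document}
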